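\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dH}{\,d\mathcal{H}^2}

\title[A telescoping proof for bilinear H\"ormander multipliers]{A telescoping proof of the sharp H\"ormander theorem for bilinear multipliers with Lipschitz singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Hsu and Lin proved that a bilinear Fourier multiplier is bounded in the local $L^2$ range if it satisfies a H\"ormander condition of order $s>1$ relative to finitely many non-degenerate Lipschitz curves. We give a short, self-contained proof of their theorem. It telescopes one quantity: the error of best approximation by functions with few frequencies, penalized by the number of frequencies. It needs no trees or tents, no maximal functions and no interpolation theorem.
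\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V$ be the plane $\{\xi\in\R^3:\xi_1+\xi_2+\xi_3=0\}$ with its area measure $\mathcal H^2$. A bounded function $m$ on $V$, called a bilinear Fourier multiplier, defines a form on Schwartz functions on $\R$ by
\[
\Lambda_m(f_1,f_2,f_3):=\int_V m(\xi)\prod_{j=1}^3\widehat f_j(\xi_j)\dH(\xi),
\]
where $\widehat f(\eta)=\int f(y)e^{-2\pi iy\eta}\,dy$. We estimate this form in the local $L^2$ range of exponents,
\begin{equation}\label{range}
2<p_1,p_2,p_3<\infty,\qquad \frac1{p_1}+\frac1{p_2}+\frac1{p_3}=1.
\end{equation}
Smoothness on $V$ is measured by the Sobolev norm
\[
\|u\|_{H^s(V)}^2:=\int_V(1+|v|^2)^s\,\Big|\int_V u(\xi)e^{-2\pi i v\cdot\xi}\dH(\xi)\Big|^2\dH(v).
\]

Multipliers singular at one point were treated by Coifman and Meyer \cite{CM}. Tomita \cite{Tom} showed that for these a scale invariant $H^s$ condition with $s>1$ is enough, in analogy with H\"ormander's linear theorem \cite{Hor}. The basic multiplier singular along a line is that of the bilinear Hilbert transform, bounded by Lacey and Thiele \cite{LT1,LT2}. General symbols singular along a line were considered in \cite{GN,MTT}, and curved singular sets in \cite{Mus,GL}.

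Chen, Hsu and Lin \cite{CHL} reached the sharp condition $s>1$ for singularities along Lipschitz curves. For the special multipliers $\widetilde m(\xi_1-\xi_2)$, Becker and Durcik \cite{BD} later lowered the required order to $s>\frac12$ and enlarged the range of exponents. Both papers proceed by selecting trees or tents in the time-frequency plane.

The purpose of this paper is to reprove the theorem of \cite{CHL} without such a selection. Write $B_r(\beta)$ for the open ball in $V$ with center $\beta$ and radius $r$, and $d_\Gamma(\beta)$ for the distance from $\beta$ to a nonempty set $\Gamma\subset V$. Fix a smooth function $\Phi$ on $V$ that equals one on $B_{1/10}(0)$ and is supported in $B_{1/5}(0)$. With $P_V$ the orthogonal projection of $\R^3$ onto $V$, let $\mathcal K_j(\theta_0)$ be the double cone of nonzero vectors in $V$ whose angle with the line $\R P_Ve_j$ is less than $\theta_0$.

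\begin{theorem}[Chen, Hsu and Lin {\cite[Theorem 1.1]{CHL}}]\label{main}
Assume \eqref{range}, and let $0\le\theta_0<\frac\pi6$, $s>1$ and $N\ge1$. Let $\Gamma=\Gamma_1\cup\dots\cup\Gamma_N$, where each $\Gamma_\iota\subset V$ is nonempty and closed, and all differences of distinct points of $\Gamma_\iota$ lie in a single cone $\mathcal K_{j(\iota)}(\theta_0)$. Suppose that a function $m$ on $V$ satisfies
\begin{equation}\label{horm}
\sup_{\beta\in V\setminus\Gamma}\big\|m(\beta+d_\Gamma(\beta)\,\cdot\,)\,\Phi\big\|_{H^s(V)}\le1.
\end{equation}
Then, for all Schwartz functions $f_1,f_2,f_3$,
\[
|\Lambda_m(f_1,f_2,f_3)|\le C(p_1,p_2,p_3,\theta_0,s,N)\prod_{j=1}^3\|f_j\|_{p_j}.
\]
\end{theorem}

When $\Gamma$ is a line and $m$ is constant on each side of it, this is the bound of \cite{LT1} for the bilinear Hilbert transform. We do not use that bound, or any other multiplier theorem. Besides elementary analysis, we use three textbook facts: the Poisson kernels form a convolution semigroup; $H^s(V)$ embeds in $L^\infty(V)$ for $s>1$; and multiplication by a function with sufficiently many bounded derivatives is bounded on $H^s(V)$.

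Our reduction to a model form follows \cite{CHL} in outline: we cut $m$ into Whitney pieces, split their kernels into dyadic shells, and apply Cauchy--Schwarz. The elementary inequality \eqref{nondeg} is also theirs. After that reduction, \cite{CHL} works in the spirit of Do and Thiele \cite{DT}. It needs a tent estimate, an $L^\infty$ embedding, a study of the geometry of tents, two selection algorithms, two $TT^*$ arguments and restricted weak type interpolation. We replace all of these by the short arguments of Sections \ref{secorth}--\ref{secmodel}, which are built on the functional \eqref{Jdef}.

We are not aware of an earlier use of this functional, but the ideas around it have precedents. Bounding a sum over scales by the total change of a monotone quantity is the Bellman function method \cite{NTV}. Kova\v c \cite{Kov} and Durcik \cite{Dur} applied such telescoping to entangled multilinear forms. Closest in spirit is the $L^3$ bound for the triangular Hilbert transform in \cite{OAI}, which rests on the heat flow of a matrix energy. Local approximation using finitely many frequencies underlies the multi-frequency Calder\'on--Zygmund decomposition of Nazarov, Oberlin and Thiele \cite{NOT}, and an energy attached to clusters of frequencies appears in \cite{UMD}. Trading error against complexity is familiar from energy increment proofs of regularity lemmas. Our final integration over a level parameter is the usual layer cake argument.

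\section{Overview of the proof}

Fix $p_1,p_2,p_3,\theta_0,s,N$. Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on these parameters. We write $u_+=\max\{u,0\}$, and call a set $a$-separated if its distinct points are at distance at least $a$.

Put $\delta:=\sqrt{2/3}\,\cos(\theta_0+\frac\pi3)\in(0,1)$. We call a nonempty closed set $\Gamma\subset V$ \emph{non-degenerate} if
\begin{equation}\label{nondeg}
|\gamma_j-\gamma_j'|\ge\delta|\gamma-\gamma'|\qquad\text{for all }\gamma,\gamma'\in\Gamma\text{ and }j=1,2,3.
\end{equation}
Each $\Gamma_\iota$ in Theorem \ref{main} is non-degenerate. Indeed, the three lines $\R P_Ve_j$ meet at angles $\frac\pi3$, so a vector $v\in\mathcal K_i(\theta_0)$ makes an angle at most $\theta_0+\frac\pi3$ with each of them. Since $|P_Ve_j|=\sqrt{2/3}$, this gives $|v_j|=|v\cdot P_Ve_j|\ge\delta|v|$.

A \emph{Whitney family} for a nonempty closed set $\Gamma$ is a union $\W=\bigcup_{r\in2^\Z}\W_r$, where $\W_r$ is an $\frac r4$-separated subset of
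\[
S_r:=\{\beta\in V:5r\le d_\Gamma(\beta)<10r\}.
\]
To $\beta\in\W_r$ we attach the three intervals $\omega_{\beta,j}:=(\beta_j-r,\beta_j+r)$.

Next we define the energy of a function in a set of frequencies. Let
\[
w_t(y):=\frac1\pi\,\frac{t}{t^2+y^2},\qquad t>0,
\]
be the Poisson kernel, so that $\int w_t=1$ and $w_t*w_\tau=w_{t+\tau}$. Let $\X:=L^2(\R,w_1(y)\,dy)$, whose elements are tempered distributions. For $f\in\X$ and an open set $\Omega\subset\R$, put
\begin{equation}\label{Edef}
E_t(f,\Omega)(x):=\inf\big\{(w_t*|g|^2)(x):\ g\in\X,\ \widehat g=\widehat f\text{ in }\Omega\big\}.
\end{equation}
Clearly $E_t(cf,\Omega)=|c|^2E_t(f,\Omega)$ and $E_t(f,\Omega)\le E_t(f,\R)=w_t*|f|^2$. As an infimum of continuous functions of $x$, the energy is Borel measurable.

In Section \ref{secmain} we reduce Theorem \ref{main} to the following estimate.

\begin{proposition}[Bound of the model form]\label{model}
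Let $\W$ be a Whitney family for a non-degenerate set $\Gamma$, and let $f_1,f_2,f_3$ be Schwartz functions. Then, uniformly in $A>0$,
\[
\sum_{r\in2^\Z}\sum_{\beta\in\W_r}\int_\R\prod_{j=1}^3E_{A/r}(f_j,\omega_{\beta,j})(x)^{1/2}\,dx\lesssim\prod_{j=1}^3\|f_j\|_{p_j}.
\]
\end{proposition}

The uniformity in $A$ is what lets us reach every $s>1$. The proof of Proposition \ref{model} has three ingredients. The first is an exact Bessel inequality, which holds because $1/w_t$ is a polynomial.

\begin{proposition}[Orthogonality]\label{orth}
If $\Omega_1,\dots,\Omega_n$ are pairwise disjoint open subsets of an open set $\Omega\subset\R$, then for all $f\in\X$ and $t>0$,
\[
\sum_{i=1}^nE_t(f,\Omega_i)\le E_t(f,\Omega).
\]
\end{proposition}

For the other two, let $\Gamma,\W,f_1,f_2,f_3$ be as in Proposition \ref{model}. For a finite, possibly empty, set $\Xi\subset\Gamma$ and $r>0$, let
\[
\Omega_j(\Xi,r):=\R\setminus\bigcup_{\gamma\in\Xi}[\gamma_j-r,\gamma_j+r].
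\]
The quantity that we telescope is
\begin{equation}\label{Jdef}
J_{t,r}(x):=\inf_{\Xi\subset\Gamma\text{ finite}}\Big\{\#\Xi+\sum_{j=1}^3E_t\big(f_j,\Omega_j(\Xi,r)\big)(x)\Big\}.
\end{equation}
In words, we approximate each $f_j$ near $x$, at spatial scale $t$, by a function with spectrum within distance $r$ of $\{\gamma_j:\gamma\in\Xi\}$. We pay the mean square error, and one unit for each point of $\Xi$. Like the energy, $J_{t,r}$ is an infimum of continuous functions and so is Borel measurable.

Increasing $r$ makes the approximation cheaper. The saving due to a point $\beta\in\W_r$ is measured by
\[
D_{\beta,t}(x):=\Big(\sum_{j=1}^3\min\big\{1,E_t(f_j,\omega_{\beta,j})(x)\big\}-1\Big)_+ .
\]
Let $L=2^\ell$ be the least power of two with $L\ge13/\delta$.

\begin{proposition}[Merging estimate]\label{merge}
For all $r\in2^\Z$, $t>0$ and $x\in\R$,
\[
\sum_{\beta\in\W_r}D_{\beta,t}(x)\lesssim J_{t,r}(x)-J_{t,Lr}(x).
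\]
\end{proposition}

Decreasing $t$ also makes the approximation cheaper, on average in $x$. Hence the savings at different scales can be added.

\begin{proposition}[Telescoping estimate]\label{tele}
Uniformly in $A>0$,
\[
\sum_{r\in2^\Z}\sum_{\beta\in\W_r}\int_\R D_{\beta,A/r}(x)\,dx\lesssim\int_\R\Big(\sum_{j=1}^3|f_j(x)|^2-1\Big)_+dx.
\]
\end{proposition}

Proposition \ref{model} follows by applying this to the functions $\lambda^{-1/p_j}f_j$ and integrating over $\lambda>0$.

\section{Proof of Theorem \ref{main}}\label{secmain}

Let $\Gamma$ and $m$ be as in the theorem. For each $r\in2^\Z$, choose a maximal $\frac r4$-separated subset $\W_r$ of $S_r$. Fix a nonnegative $\chi\in C_c^\infty(B_{1/2}(0))$ equal to one on $B_{1/4}(0)$. For $\beta\in\W_r$, set
\[
\chi_\beta(\xi):=\frac1{X(\xi)}\,\chi\Big(\frac{\xi-\beta}r\Big),\qquad
X(\xi):=\sum_{r'\in2^\Z}\sum_{\beta'\in\W_{r'}}\chi\Big(\frac{\xi-\beta'}{r'}\Big),
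\]
with $\chi_\beta:=0$ on $\Gamma$. By maximality, $X\ge1$ on $V\setminus\Gamma$. On $B_{r/2}(\beta)$ we have $4r<d_\Gamma<11r$, so only $O(1)$ terms of $X$ are not identically zero there, and all of them have $r'\in\{r/2,r,2r\}$. Thus the $\chi_\beta$ form a smooth partition of unity on $V\setminus\Gamma$, the function $\chi_\beta$ is supported in $B_{r/2}(\beta)$, and its derivatives of any fixed order $n$ are $O(r^{-n})$.

Let $m_\beta:=m\chi_\beta$ and $d:=d_\Gamma(\beta)$. Since $r/2\le d/10$,
\[
m_\beta(\beta+d\xi)=\big[m(\beta+d\xi)\Phi(\xi)\big]\,\chi_\beta(\beta+d\xi).
\]
The last factor has derivatives $O(1)$ in $\xi$, so \eqref{horm} gives
\begin{equation}\label{piece}
\|m_\beta(\beta+d\,\cdot\,)\|_{H^s(V)}\lesssim1.
\end{equation}
By Sobolev embedding and bounded overlap, $\sum_\beta|m_\beta|\lesssim1$ almost everywhere. The set $\Gamma$ has measure zero, because by \eqref{nondeg} it meets each line $\xi_1=\mathrm{const}$ in at most $N$ points. Dominated convergence now yields $\Lambda_m=\sum_{\beta\in\W}\Lambda_{m_\beta}$.

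\begin{lemma}\label{single}
For $\beta\in\W_r$,
\[
|\Lambda_{m_\beta}(f_1,f_2,f_3)|\lesssim\sum_{k\ge0}2^{k(1-s)}\int_\R\prod_{j=1}^3E_{2^k/r}(f_j,\omega_{\beta,j})(x)^{1/2}\,dx.
\]
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty((-1,1))$ equal to one on $[-\frac12,\frac12]$. Define $\kappa_j$ by $\widehat\kappa_j(\eta)=\psi((\eta-\beta_j)/r)$, and let $F_j:=\kappa_j*f_j$. Note that $|\kappa_j|\lesssim w_{1/r}$.

If $g\in\X$ and $\widehat g=\widehat f_j$ in $\omega_{\beta,j}$, then $F_j=\kappa_j*g$, and so $|F_j|^2\lesssim w_{1/r}*|g|^2$ by Cauchy--Schwarz. For $t\ge1/r$ we have $w_t*w_{1/r}=w_{t+1/r}\le2w_t$, hence $w_t*|F_j|^2\lesssim w_t*|g|^2$. Taking the infimum over $g$, we get for $t\ge1/r$
\begin{equation}\label{local}
\int_{x-2t}^{x+2t}|F_j|^2\lesssim t\,(w_t*|F_j|^2)(x)\lesssim t\,E_t(f_j,\omega_{\beta,j})(x).
\end{equation}

Write a point of $\R^3$ as $\alpha=v+z(1,1,1)$ with $v\in V$ and $z\in\R$, so that $d\alpha=\sqrt3\dH(v)\,dz$. As $\widehat F_j(\xi_j)=\widehat f_j(\xi_j)$ on the support of $m_\beta$, Fubini's theorem gives
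\[
\Lambda_{m_\beta}(f_1,f_2,f_3)=\int_{\R^3}K(v)\prod_{j=1}^3F_j(\alpha_j)\,d\alpha,
\]
where $K(v):=\int_Vm_\beta(\xi)e^{-2\pi iv\cdot\xi}\dH(\xi)$. Split $V$ into the sets
\[
Z_0:=\{r|v|\le1\},\qquad Z_k:=\{2^{k-1}<r|v|\le2^k\},\quad k\ge1.
\]
Rescaling \eqref{piece} gives $\int_V(1+d^2|v|^2)^s|K(v)|^2\dH(v)\lesssim d^2$. Since $5r\le d<10r$, it follows that $\|K\|_{L^2(Z_k)}\lesssim r2^{-ks}$.

Fix $k$ and put $t=2^k/r$. If $v\in Z_k$ and $|z-x|\le t$, then $|\alpha_j-x|\le2t$ for all $j$. Cauchy--Schwarz in $\alpha$, followed by \eqref{local}, therefore gives
\begin{align*}
\int_{v\in Z_k}|K(v)|\prod_j|F_j(\alpha_j)|\,d\alpha
&=\frac1{2t}\int_\R\int_{\substack{v\in Z_k\\|z-x|\le t}}|K(v)|\prod_j|F_j(\alpha_j)|\,d\alpha\,dx\\
&\lesssim t^{-1/2}\|K\|_{L^2(Z_k)}\int_\R\prod_j\Big(\int_{x-2t}^{x+2t}|F_j|^2\Big)^{1/2}dx\\
&\lesssim tr2^{-ks}\int_\R\prod_jE_t(f_j,\omega_{\beta,j})(x)^{1/2}\,dx.
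\end{align*}
As $tr=2^k$, summing over $k$ proves the lemma.
\end{proof}

Assign each $\beta\in\W$ to an index $\iota$ with $d_\Gamma(\beta)=d_{\Gamma_\iota}(\beta)$. The points assigned to $\iota$ form a Whitney family for the non-degenerate set $\Gamma_\iota$, with the same values of $r$. Sum Lemma \ref{single} over $\beta$, and apply Proposition \ref{model} with $A=2^k$ to each of these $N$ families. The result is
\[
|\Lambda_m(f_1,f_2,f_3)|\lesssim\sum_{k\ge0}2^{k(1-s)}\prod_{j=1}^3\|f_j\|_{p_j},
\]
and the series converges because $s>1$. \qed

\section{Proof of Proposition \ref{orth}: Orthogonality}\label{secorth}

Fix $x$ and $t$, and let $w(y):=w_t(x-y)$. The inner product $\langle u,u'\rangle:=\int u\overline{u'}w$ defines an equivalent Hilbert space norm on $\X$. For an open set $U\subset\R$, let $\X_U\subset\X$ be the closure of
\[
\{h/w:\ \widehat h\in C_c^\infty(U)\}.
\]
Since $\langle u,h/w\rangle=\int u\overline h$, the orthogonal complement $\X_U^\perp$ consists exactly of those $u\in\X$ with $\widehat u=0$ in $U$. So \eqref{Edef} says that $E_t(f,U)(x)$ is the squared distance from $f$ to $\X_U^\perp$. This is the squared norm of the orthogonal projection of $f$ onto $\X_U$.

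Now $1/w$ is a quadratic polynomial. Hence the Fourier transform of $h/w$ is a linear combination of $\widehat h$ and its first two derivatives, and is supported in $U$. It follows that $\X_U\subset\X_{U'}^\perp$ whenever $U\cap U'=\varnothing$. Thus $\X_{\Omega_1},\dots,\X_{\Omega_n}$ are mutually orthogonal subspaces of $\X_\Omega$, and the claim is Bessel's inequality. \qed

\section{Proof of Proposition \ref{merge}: Merging Estimate}

Fix $r,t,x$, and abbreviate $E_j(\Omega):=E_t(f_j,\Omega)(x)$. Each point of $\W_r$ has only $O(1)$ others within distance $50r/\delta$. By greedy coloring, $\W_r$ splits into $O(1)$ classes that are $50r/\delta$-separated. It suffices to show that, for every finite subset $\F$ of one class,
\begin{equation}\label{goal}
\sum_{\beta\in\F}\Big(\sum_{j=1}^3\min\{1,E_j(\omega_{\beta,j})\}-1\Big)\le J_{t,r}(x)-J_{t,Lr}(x).
\end{equation}
Indeed, we may restrict $\F$ to points whose summand is positive, exhaust these points, and then add over the classes.

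For $\beta\in\F$, choose $\gamma^\beta\in\Gamma$ with $|\gamma^\beta-\beta|<10r$. For distinct $\beta,\beta'\in\F$,
\begin{equation}\label{far}
|\gamma^\beta-\gamma^{\beta'}|\ge50r/\delta-20r\ge30r/\delta.
\end{equation}
By \eqref{nondeg}, this gives $|\beta_j-\beta_j'|\ge30r-20r=10r$. So for each $j$ the intervals $\omega_{\beta,j}$, $\beta\in\F$, are pairwise disjoint.

Say that $\gamma\in\Gamma$ \emph{meets} a pair $(\beta,j)\in\F\times\{1,2,3\}$ if $[\gamma_j-r,\gamma_j+r]$ intersects $\omega_{\beta,j}$, that is, if $|\gamma_j-\beta_j|<2r$. In this case \eqref{nondeg} gives
\begin{equation}\label{near}
|\gamma-\gamma^\beta|\le|\gamma_j-\gamma_j^\beta|/\delta\le12r/\delta.
\end{equation}
We claim that \emph{each $\gamma\in\Gamma$ meets at most one pair.} By \eqref{far} and \eqref{near}, it cannot meet pairs with different $\beta$. If it met two pairs with the same $\beta$, then two coordinates of $\gamma-\beta\in V$ would be less than $2r$ in modulus, and the third less than $4r$. This would give $|\gamma-\beta|<\sqrt{24}\,r$, contrary to $d_\Gamma(\beta)\ge5r$.

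Now let $\Xi\subset\Gamma$ be any finite set, and let $M$ be the set of pairs met by some point of $\Xi$. Form $\Xi'$ from $\Xi$ by deleting every point that meets a pair, and then adding the points $\gamma^\beta$, $\beta\in\F$. By the claim, at least $\#M$ points are deleted, so
\begin{equation}\label{count}
\#\Xi\ge\#\Xi'+\#M-\#\F.
\end{equation}
Fix $j$. Since $L\ge13/\delta$, the interval $[\gamma_j^\beta-Lr,\gamma_j^\beta+Lr]$ contains $\omega_{\beta,j}$. By \eqref{near}, it also contains $[\gamma_j-r,\gamma_j+r]$ for each $\gamma$ that meets one of the three pairs belonging to $\beta$. Consequently $\Omega_j(\Xi',Lr)$ and the intervals $\omega_{\beta,j}$ with $(\beta,j)\notin M$ are pairwise disjoint open subsets of $\Omega_j(\Xi,r)$. Proposition \ref{orth} gives
\[
E_j(\Omega_j(\Xi,r))\ge E_j(\Omega_j(\Xi',Lr))+\sum_{\beta\in\F:\ (\beta,j)\notin M}E_j(\omega_{\beta,j}).
\]
Summing over $j$ and adding \eqref{count}, we obtain
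\[
\#\Xi+\sum_{j=1}^3E_j(\Omega_j(\Xi,r))\ge J_{t,Lr}(x)+\sum_{(\beta,j)\in M}1+\sum_{(\beta,j)\notin M}E_j(\omega_{\beta,j})-\#\F.
\]
Every pair $(\beta,j)$ contributes at least $\min\{1,E_j(\omega_{\beta,j})\}$ to the right side. Taking the infimum over $\Xi$ proves \eqref{goal}. \qed

\section{Proof of Proposition \ref{tele}: Telescoping Estimate}

Let $\sigma:=\sum_j|f_j|^2$ and $\J(t,r):=\int_\R J_{t,r}(x)\,dx$. In \eqref{Jdef}, the empty set costs $(w_t*\sigma)(x)$, and every other set costs at least $1$. Hence
\[
w_t*\min\{1,\sigma\}\le\min\{1,w_t*\sigma\}\le J_{t,r}\le w_t*\sigma.
\]
After integration, all values of $\J$ lie in the interval $[\int\min\{1,\sigma\},\int\sigma]$, whose length is $\int(\sigma-1)_+$.

Next, $\J(t,r)$ is nondecreasing in $t$. To see this, take a finite set $\Xi\subset\Gamma$ and functions $g_j\in\X$ with $\widehat g_j=\widehat f_j$ in $\Omega_j(\Xi,r)$. These conditions involve neither $x$ nor $t$, so $\#\Xi+w_t*\sum_j|g_j|^2\ge J_{t,r}$ on all of $\R$. Convolving with $w_\tau$, $\tau>0$, gives
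\[
\#\Xi+w_{t+\tau}*\sum_j|g_j|^2\ge w_\tau*J_{t,r}.
\]
The pointwise infimum over $\Xi$ and the $g_j$ yields $J_{t+\tau,r}\ge w_\tau*J_{t,r}$. Integrating, we get $\J(t+\tau,r)\ge\J(t,r)$.

Put $u_n:=\J(2^{-n}A,2^n)$ and recall that $L=2^\ell$. For $r=2^n$, Proposition \ref{merge} and the monotonicity in $t$ give
\[
\sum_{\beta\in\W_r}\int_\R D_{\beta,A/r}(x)\,dx\lesssim\J(A/r,r)-\J(A/r,Lr)\le u_n-u_{n+\ell}.
\]
For every $n_0\ge0$,
\[
\sum_{|n|\le n_0}(u_n-u_{n+\ell})=\sum_{i=0}^{\ell-1}(u_{-n_0+i}-u_{n_0+1+i})\le\ell\int_\R(\sigma-1)_+ .
\]
Letting $n_0\to\infty$ finishes the proof. \qed

\section{Proof of Proposition \ref{model}: Bound of the Model Form}\label{secmodel}

We need two elementary inequalities. For all $a_1,a_2,a_3\ge0$,
\begin{align}
\int_0^\infty\Big(\sum_{j=1}^3\min\{1,\lambda^{-2/p_j}a_j^2\}-1\Big)_+d\lambda&\ge\frac14a_1a_2a_3,\label{lower}\\
\int_0^\infty\Big(\sum_{j=1}^3\lambda^{-2/p_j}a_j^2-1\Big)_+d\lambda&\lesssim\sum_{j=1}^3a_j^{p_j}.\label{upper}
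\end{align}

For \eqref{lower}, we may relabel so that $\lambda_0:=\max_ja_j^{p_j}=a_1^{p_1}$, and assume $\lambda_0>0$. For $\lambda_0/2\le\lambda\le\lambda_0$, the numbers $b_j:=\lambda^{-1/p_j}a_j$ satisfy $b_1\ge1$ and $b_j^2\le2$ for all $j$. Moreover $b_1b_2b_3=a_1a_2a_3/\lambda$, because $\sum_j1/p_j=1$. So the integrand equals
\[
\min\{1,b_2^2\}+\min\{1,b_3^2\}\ge\frac{b_2^2+b_3^2}2\ge b_2b_3\ge\frac{b_1b_2b_3}2\ge\frac{a_1a_2a_3}{2\lambda_0}.
\]
Integration over $[\lambda_0/2,\lambda_0]$ gives \eqref{lower}.

The integrand in \eqref{upper} is at most $\sum_j(\lambda^{-2/p_j}a_j^2-\frac13)_+$. Since $p_j>2$, the integral of the $j$-th term is at most
\[
\int_0^{(3a_j^2)^{p_j/2}}\lambda^{-2/p_j}a_j^2\,d\lambda=\frac{p_j}{p_j-2}\,3^{p_j/2-1}a_j^{p_j}.
\]
This proves \eqref{upper}.

By homogeneity, we may assume $\|f_j\|_{p_j}=1$ for all $j$. Apply Proposition \ref{tele} to the functions $\lambda^{-1/p_j}f_j$, and integrate over $0<\lambda<\infty$ using Tonelli's theorem. On the left use \eqref{lower} with $a_j=E_{A/r}(f_j,\omega_{\beta,j})(x)^{1/2}$, and on the right use \eqref{upper} with $a_j=|f_j(x)|$. We obtain
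\[
\sum_{r\in2^\Z}\sum_{\beta\in\W_r}\int_\R\prod_{j=1}^3E_{A/r}(f_j,\omega_{\beta,j})(x)^{1/2}\,dx\lesssim\sum_{j=1}^3\|f_j\|_{p_j}^{p_j}=3.
\]
This proves Proposition \ref{model}, and with it Theorem \ref{main}. \qed

\end{document}
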